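\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\en}{{\mathcal N}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cR}{\mathcal R}
\newcommand{\balf}{{\boldsymbol\alpha}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vp}{{\mathbf p}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}

\begin{document}

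\title{Counting primitive points by packing and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/k$ be an extension of number fields. Widmer found an asymptotic
formula for the number of projective points of bounded adelic Lipschitz
height that generate $K$ over $k$, with an error term that is explicit in
both the extension and the height. We give a short proof of this theorem in
its full generality. A packing inequality takes the place of Minkowski's
Second Theorem and basis reduction, and an integral takes the place of
Schmidt's partition method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the points of $\IP^n(K)$, for a number field $K$ of degree $d$,
whose absolute Weil height is at most $X$. Schanuel \cite{Scha} showed that
for large $X$ their number is
\begin{equation}\label{schanuel}
S_K(n)X^{d(n+1)}+O(X^{d(n+1)-1}\log X),
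\end{equation}
the logarithm being needed only if $n=d=1$. Masser and Vaaler \cite{MV}
extended this to heights built from Lipschitz distance functions at the
infinite places.

To count points of fixed degree one would like to sum \eqref{schanuel} over
$K$, and for this the error has to be small in terms of the field. Schmidt
\cite{Schm} achieved this for quadratic $K$, and Gao \cite{Gao} for general
$K$, by counting only the points that generate $K$. Widmer \cite{W} treated
the points that generate $K$ over an arbitrary subfield $k$, for all adelic
Lipschitz heights. His result, stated below as Theorem \ref{main}, is the
basis of the count of points of fixed degree over $k$ in \cite{W2}. Our aim
is to prove it more simply.

The proof in \cite{W} rests on two constructions. The first is a lattice
point estimate in terms of all the successive minima. To establish and apply
it one needs Minkowski's Second Theorem, Mahler--Weyl reduced bases, a bound
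for the orthogonality defect, and the minima of a power of a lattice. The
second is Schmidt's partition of a fundamental domain for the units. Here one
needs a reduced basis of the unit lattice, a lower bound for the height of a
unit, and Lipschitz parameterizations that are uniform in the resulting
cells. Later work such as \cite{W3,Ol,DSW} continues to draw on these tools.
We use neither construction.

In place of the successive minima we attach one number to a lattice in
$\IR^D$, namely the number $\nu(\lambda)$ of its points of norm less than
$\lambda$. For a set of radius $\rho$ with a reasonable boundary, a packing
argument bounds the lattice point error by
\[
O\bigl((\rho/\lambda)^{D-1}\nu(\lambda)\bigr)
\qquad\text{for \emph{every} }\lambda\leq\rho .
\]
We take for $\lambda$ the length at which the elements of an ideal begin to
generate $K$. The shorter elements are well spaced, and their ratios lie in
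a proper subfield. So the same packing argument bounds $\nu(\lambda)$, and
Widmer's exponent appears at once.

In place of the partition we fix one set $S$, defined without reference to
the units, and move the lattice by diagonal maps. When we integrate over
these maps modulo the units, every projective point receives exactly the same
weight. The regulator enters as the volume of the domain of integration, and
the shape of that domain plays no role.

Several ingredients are borrowed. The use of ideal classes and M\"obius
inversion is Schanuel's. The set $S$ is of the type considered in \cite{MV},
and Section \ref{secset} adapts Lemmas 3 and 4 of that paper. The length
$\lambda$, its comparison with the invariant $\delta_g(K/k)$, and the removal
of imprimitive points by means of subspaces follow the ideas of
\cite[Sections 9 and 10]{W}, which build on \cite{Schm,Gao}. Integration over
the unit torus goes back to Hecke (see \cite{GV} for a recent account).
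Maruyama \cite{Ma} applied such integrals to height zeta functions, and
averaging over fundamental domains is familiar from Bhargava's work
\cite{Bh}. Lemmas \ref{pack} and \ref{volbound} are standard. The closest
relatives of Proposition \ref{count} that we know are
\cite[Corollary 4.1]{W3}, which is deduced from the estimate of \cite{W}, and
a bound of Fehnker \cite[Section 2]{Fe}, which avoids reduced bases but
requires the covering radius to be small compared with the set.

From algebraic number theory we assume only textbook facts (see \cite{La}):
unique factorization of ideals, the fact that ideals embed as lattices, the
product formula, finiteness of the class number, Dirichlet's unit theorem,
and the Euler product of $\zeta_K$.

The paper is arranged as follows. Sections \ref{secdef} and \ref{secmain}
contain the definitions and the statement. Section \ref{seccount} treats
general lattices. In Section \ref{secset} we introduce $S$, and in Section
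\ref{secav} we express the counting function as an average of lattice point
counts. The length $\lambda$ is chosen in Section \ref{secshort} and used in
Section \ref{secapp} to estimate these counts. Section \ref{secproof} adds up
the estimates.

\section{Definitions}\label{secdef}

The notions in this section are those of \cite[Section 2]{W}. Let $K$ be a
number field of degree $d$ with $r$ real and $s$ complex places, let
$n\geq1$, and put
\[
q=r+s-1,\qquad D=d(n+1).
\]
For a place $v$ we write $K_v$ for the completion and $d_v$ for the local
degree. We normalize $|\cdot|_v$ to extend the ordinary or a $p$-adic
absolute value of $\IQ$. An \emph{ideal} will mean a non-zero fractional
ideal of $K$. If $v$ belongs to the prime $\mathfrak p$, we set
$|\fA|_v=N\mathfrak p^{-\ord_{\mathfrak p}(\fA)/d_v}$, so that
$\prod_{v\nmid\infty}|\fA|_v^{d_v}=N\fA^{-1}$. The Weil height of a non-zero
tuple $\balf=(\alpha_j)$ over $K$ is
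\[
H(\balf)=\prod_v\max_j|\alpha_j|_v^{d_v/d}.
\]
By the product formula it is at least $1$ and is unchanged by scaling.

We identify $\IC$ with $\IR^2$ and regard $K$ as a subset of
$\prod_{v\mid\infty}K_v=\IR^d$, and $K^{n+1}$ as a subset of $\IR^D$. For any
tuple $\vz$ of elements of $\prod_{v\mid\infty}K_v$ we let $\|\vz\|$ be the
largest modulus of its real and complex coordinates.

\begin{definition}
An \emph{adelic Lipschitz system} $\en$ of dimension $n$ on $K$ consists of
continuous maps $N_v:K_v^{n+1}\to\{|\omega|_v;\ \omega\in K_v\}$, one for
each place and almost all equal to $\max_j|z_j|_v$, with the following
properties.
\begin{itemize}
\item[(i)] $N_v$ vanishes only at the origin.
\item[(ii)] $N_v(\omega\vz)=|\omega|_vN_v(\vz)$ for $\omega\in K_v$.
\item[(iii)] For $v\mid\infty$ the set $\{N_v=1\}$ is covered by the images
of $M$ maps $[0,1]^{d_v(n+1)-1}\to\IR^{d_v(n+1)}$ with Euclidean Lipschitz
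constant $L$.
\item[(iv)] For $v\nmid\infty$ one has
$N_v(\vz+\vz')\leq\max\{N_v(\vz),N_v(\vz')\}$.
\end{itemize}
\end{definition}

By compactness and homogeneity there are numbers $c_v\leq 1$ in the value
groups $|K_v^*|_v$, almost all equal to $1$, with
\begin{equation}\label{cv}
N_v(\vz)\geq c_v\max_j|z_j|_v .
\end{equation}
Fix any such choice and put
\[
C^{fin}=\prod_{v\nmid\infty}c_v^{-d_v/d},\qquad
C^{inf}=\max_{v\mid\infty}c_v^{-1},\qquad C=C^{fin}C^{inf}.
\]
We call $C,M,L$ the \emph{associated constants} of $\en$.

For an ideal $\fD$ let
\[
\Lambda_\en(\fD)=\{\balf\in K^{n+1};\ N_v(\balf)\leq|\fD|_v
\text{ for all }v\nmid\infty\}.
\]
This is a group by (ii) and (iv). If $\fC_0$ is the ideal with
$|\fC_0|_v=c_v$ for all finite $v$, then \eqref{cv} gives
\begin{equation}\label{incl}
\Lambda_\en(\fD)\subseteq(\fC_0^{-1}\fD)^{n+1},\qquad N\fC_0=(C^{fin})^d .
\end{equation}
Moreover every vector of $K^{n+1}$ has a positive integer multiple in
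$\Lambda_\en(\fD)$. Hence $\Lambda_\en(\fD)$ is a lattice in $\IR^D$ (all our
lattices have full rank). Since
$\Lambda_\en(\omega\fD)=\omega\Lambda_\en(\fD)$ for $\omega\in K^*$, the
quotient
\[
\Delta_\en(\fD)=\frac{\det\Lambda_\en(\fD)}{N\fD^{n+1}}
\]
is a function of the class of $\fD$. Let $\cR$ be a set of representatives of
the $h_K$ ideal classes, and let $\Delta_K$ be the discriminant. With
$V_v=\Vol\{N_v<1\}$ we define
\[
V^{inf}=\prod_{v\mid\infty}V_v,\qquad
V^{fin}=\frac{|\Delta_K|^{(n+1)/2}}{2^{s(n+1)}h_K}
\sum_{\fA\in\cR}\frac1{\Delta_\en(\fA)},\qquad V_\en=V^{inf}V^{fin}.
\]

The height of a point $P\in\IP^n(K)$ with coordinate vector $\balf$ is
\[
H_\en(P)=H_\en(\balf)=\prod_vN_v(\balf)^{d_v/d}.
\]
Now let $k$ be a subfield of $K$, with $m=[k:\IQ]$ and $e=[K:k]$. We call $P$
and $\balf$ \emph{primitive} if the ratios of the coordinates generate $K$
over $k$. The number of primitive $P$ with $H_\en(P)\leq X$ is denoted by
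$Z_\en(\IP^n(K/k),X)$.

Let $G(K/k)$ be the set of degrees $[K_0:k]$ of the fields
$k\subseteq K_0\subsetneq K$, with the convention $G(K/K)=\{1\}$. For
$g\in G(K/k)$ put
\begin{align*}
\delta_g(K/k)&=\inf\{H(1,\alpha,\beta);\ k(\alpha,\beta)=K,\
[k(\alpha):k]=g\},\\
\mu_g&=m(e-g)(n+1)-1=D-1-mg(n+1).
\end{align*}
Finally, with the regulator $R_K$ and the number $w_K$ of roots of unity in
$K$, Schanuel's constant is
\[
S_K(n)=\frac{h_KR_K(n+1)^q}{w_K\zeta_K(n+1)}
\left(\frac{2^r(2\pi)^s}{\sqrt{|\Delta_K|}}\right)^{n+1}.
\]
The constants implied by $O$ and $\ll$ depend on $n$ and $d$ only.

\section{The main result}\label{secmain}

\begin{theorem}[{Widmer \cite[Theorem 3.1]{W}}]\label{main}
Let $k\subseteq K$ be number fields with $[K:\IQ]=d$, and let $\en$ be an
adelic Lipschitz system of dimension $n$ on $K$ with associated constants
$C,M,L$. Put
\[
A_\en=M^d(C(L+1))^{d(n+1)-1},\qquad
\Theta=\sum_{g\in G(K/k)}\delta_g(K/k)^{-\mu_g}.
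\]
Then for every $X>0$
\begin{align*}
Z_\en(\IP^n(K/k),X)={}&2^{-r(n+1)}\pi^{-s(n+1)}V_\en S_K(n)X^{d(n+1)}\\
&+O\bigl(A_\en R_Kh_K\Theta X^{d(n+1)-1}\fL\bigr),
\end{align*}
where $\fL=\log\max\{2,2CX\}$ if $(n,d)=(1,1)$ and $\fL=1$ otherwise. The
implied constant depends only on $n$ and $d$.
\end{theorem}

\section{The counting technique}\label{seccount}

In this section $\Lambda$ is any lattice in $\IR^D$, the dimension and the
norm $\|\cdot\|$ are arbitrary, and implied constants depend only on $D$.
Balls are closed, and $B_0(\rho)$ is the ball of radius $\rho$ about the
origin. For $t>0$ put
\[
\nu(t)=\nu_\Lambda(t)=|\{\vp\in\Lambda;\ \|\vp\|<t\}|\geq1 .
\]

\begin{lemma}\label{pack}
Let $E$ be a subspace of dimension $j$, let $B$ be a ball of radius $\rho$
with center in $E$, and let $0<t\leq\rho$. Then
\[
|\Lambda\cap E\cap B|\leq(3\rho/t)^j\,\nu(t).
\]
\end{lemma}

\begin{proof}
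Choose a maximal subset of $\Lambda\cap E\cap B$ with mutual distances at
least $t$. The open balls in $E$ of radius $t/2$ about its points are
disjoint and lie in a ball of radius $3\rho/2$. Comparing volumes in $E$, we
see that at most $(3\rho/t)^j$ points were chosen. By maximality every point
of $\Lambda\cap E\cap B$ is at distance less than $t$ from a chosen point,
and each chosen point has exactly $\nu(t)$ lattice points that close to it.
\end{proof}

For a bounded measurable set $S$ the function
$f_S(\vy)=|\Lambda\cap(S+\vy)|$ is $\Lambda$-periodic. Integrating over a
fundamental cell, whose translates tile $\IR^D$, we find that
\begin{equation}\label{mean}
\text{the mean value of $f_S$ is }\ \frac{\Vol S}{\det\Lambda}.
\end{equation}

\begin{lemma}\label{volbound}
If $S\subseteq B_0(\rho)$ is measurable and $t>0$, then
\[
\frac{\Vol S}{\det\Lambda}\leq(3\rho/t)^D\nu(t).
\]
\end{lemma}

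\begin{proof}
By \eqref{mean} and Lemma \ref{pack} we have
$\Vol B_0(t)/\det\Lambda\leq3^D\nu(t)$, and
$\Vol S\leq(\rho/t)^D\Vol B_0(t)$.
\end{proof}

\begin{proposition}\label{count}
Let $S\subseteq B_0(\rho)$ be measurable and let $A\geq1$. Assume that for
each $0<t\leq\rho$ the boundary $\partial S$ can be covered by at most
$A(\rho/t)^{D-1}$ balls of radius $t$. Then for every $0<\lambda\leq\rho$
\[
\left||\Lambda\cap S|-\frac{\Vol S}{\det\Lambda}\right|
\ll A(\rho/\lambda)^{D-1}\nu(\lambda).
\]
\end{proposition}

\begin{proof}
Let $t$ be the least number in $[\lambda,\rho]$ for which
$\Lambda\cap B_0(t)$ spans $\IR^D$, and let $t=\rho$ if there is none. Either
$t=\lambda$, or the lattice points of norm less than $t$ lie in a hyperplane
and Lemma \ref{pack} applies to them. In both cases
\[
\nu(t)\ll(t/\lambda)^{D-1}\nu(\lambda).
\]
So by \eqref{mean} it suffices to show that for all $\vy$
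\begin{equation}\label{osc}
|f_S(\vy)-f_S(\mathbf 0)|\ll A(\rho/t)^{D-1}\nu(t).
\end{equation}
If $t=\rho$, this holds because $0\leq f_S\leq3^D\nu(t)$ by Lemma \ref{pack}.
Otherwise $\Lambda$ has $D$ independent vectors of norm at most $t$, so by
periodicity we may assume $\|\vy\|\leq Dt$. If a lattice point $\vp$ lies in
just one of $S$ and $S+\vy$, then the segment from $\vp$ to $\vp-\vy$ meets
$\partial S$. All such $\vp$ are therefore covered by at most
$A(\rho/t)^{D-1}$ balls of radius $(D+1)t$. By Lemma \ref{pack} each of these
contains $\ll\nu(t)$ lattice points, and \eqref{osc} follows.
\end{proof}

\section{The basic set}\label{secset}

We return to the setting of Section \ref{secdef}. Number the infinite places
$0,\dots,q$, and write $\vz=(\vz_0,\dots,\vz_q)\in\IR^D$ with
$\vz_i\in\IR^{d_i(n+1)}$. For $\vx=(x_1,\dots,x_q)\in\IR^q$ put
$x_0=-x_1-\dots-x_q$, and let $\tau_\vx$ multiply all coordinates at the
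place $i$ by $\exp(x_i/d_i)$. This map acts on $\IR^d$ and on $\IR^D$ with
determinant $1$. If $q=0$, we regard $\IR^q=[0,1]^q$ as a point of measure
$1$; this case needs no separate treatment.

On the open set $U$ where all $\vz_i$ are non-zero we define the continuous
functions
\[
H^{inf}(\vz)=\prod_{i=0}^qN_i(\vz_i)^{d_i/d},\qquad
\ell(\vz)=\left(d_i\log\frac{N_i(\vz_i)}{H^{inf}(\vz)}\right)_{1\leq i\leq q}.
\]
For $u>0$ property (ii) gives
\begin{equation}\label{equiv}
H^{inf}(u\tau_\vx\vz)=uH^{inf}(\vz),\qquad
\ell(u\tau_\vx\vz)=\ell(\vz)+\vx .
\end{equation}
All our counting will take place in dilates of the Borel set
\[
S=\{\vz\in U;\ H^{inf}(\vz)\leq1,\ \ell(\vz)\in[0,1]^q\}.
\]

\begin{lemma}\label{vol}
We have $\Vol S=(n+1)^qV^{inf}$.
\end{lemma}

\begin{proof}
Put $y_i=d_i\log N_i(\vz_i)$. The set of $\vz_i$ with $y_i<y$ has volume
$V_i\exp((n+1)y)$. So the image of Lebesgue measure under
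$\vz\mapsto(y_0,\dots,y_q)$ has density $(n+1)^{q+1}V^{inf}\exp((n+1)\xi)$,
where $\xi=y_0+\dots+y_q$. The change to the variables $\xi$ and
$x_i=y_i-d_i\xi/d$ $(1\leq i\leq q)$ has determinant $1$, and $S$ is given by
$\xi\leq0$, $\vx\in[0,1]^q$. Integration yields the claim.
\end{proof}

\begin{lemma}\label{boundary}
Put $\rho_0=3C^{inf}$ and $A_0=M^d(L+1)^{D-1}$. Then
$S\subseteq B_0(\rho_0)$, and for $0<t\leq\rho_0$ the boundary $\partial S$
can be covered by $\ll A_0(\rho_0/t)^{D-1}$ balls of radius $t$.
\end{lemma}

\begin{proof}
The set $W=\prod_{i=0}^q\{N_i=1\}$ is closed, and lies in $B_0(C^{inf})$ by
\eqref{cv}. By \eqref{equiv}, $S\cup\{\mathbf 0\}$ is the image of the compact
set $[0,1]^{q+1}\times W$ under
\[
\Phi(u,\vx,\vw)=u\tau_\vx\vw .
\]
Here all $x_i\leq1$, which gives the first claim. If $(u,\vx)$ is interior to
the cube, then $\Phi(u,\vx,\vw)$ is interior to $S$, by the continuity of
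$H^{inf}$ and $\ell$. Hence
$\partial S\subseteq\Phi(\partial[0,1]^{q+1}\times W)$.

Let $Q$ be a positive integer. Cut the faces of $[0,1]^{q+1}$, and the
parameter cubes in (iii), into cubes of side $1/Q$. This covers
$\partial[0,1]^{q+1}$ by $\ll Q^q$ subsets of diameter $\ll1/Q$, and $W$ by
$M^{q+1}Q^{D-q-1}$ subsets of diameter $\ll L/Q$. On $[0,1]^{q+1}\times W$ we
have
\begin{align*}
\|\Phi(u,\vx,\vw)-\Phi(u',\vx',\vw')\|
&\leq\|u\tau_\vx(\vw-\vw')\|+\|(u\tau_\vx-u'\tau_{\vx'})\vw'\|\\
&\ll\|\vw-\vw'\|+C^{inf}(|u-u'|+|\vx-\vx'|).
\end{align*}
So $\partial S$ is covered by $\ll M^dQ^{D-1}$ sets of diameter at most
$c(L+1)\rho_0/Q$, with $c=c(n,d)\geq1$. Now take
$Q=\lceil c(L+1)\rho_0/t\rceil$.
\end{proof}

\section{Averaging over the units}\label{secav}

For a unit $\eta$ put $\Log\eta=(d_i\log|\eta|_i)_{1\leq i\leq q}$. By
Dirichlet's theorem the homomorphism $\Log$ has a kernel of order $w_K$, and
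its image is a lattice in $\IR^q$ of determinant $R_K$. Let $F$ be any
fundamental cell of this lattice. For an ideal $\fD$, for $\vx\in\IR^q$ and
for $T>0$ we define
\[
Z(\fD,\vx,T)=|\{\balf\in\Lambda_\en(\fD)\text{ primitive};\
\tau_\vx\balf\in T\,N\fD^{1/d}S\}|.
\]
From now on $\fB$ runs over the integral ideals, and $\mu_K$ denotes the
M\"obius function of $K$.

\begin{lemma}\label{average}
For $X>0$ we have
\[
Z_\en(\IP^n(K/k),X)=\frac1{w_K}\sum_{\fA\in\cR}\int_F\sum_\fB
\mu_K(\fB)\,Z(\fA\fB,\vx,XN\fB^{-1/d})\,d\vx .
\]
\end{lemma}

\begin{proof}
For non-zero $\balf\in K^{n+1}$ let $\fA_\balf$ be the ideal with
$|\fA_\balf|_v=N_v(\balf)$ at all finite places. Then
$H_\en(\balf)=H^{inf}(\balf)N\fA_\balf^{-1/d}$, and
$\fA_{\omega\balf}=\omega\fA_\balf$ for $\omega\in K^*$. Also
$\balf\in\Lambda_\en(\fA\fB)$ if and only if
$\fA_\balf\fA^{-1}\subseteq\fB$. The sum of $\mu_K(\fB)$ over these $\fB$ is
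$1$ if $\fA_\balf=\fA$ and $0$ otherwise. Hence the inner sum, which is finite
because $S$ is bounded, counts the primitive $\balf$ with $\fA_\balf=\fA$ and
$\tau_\vx\balf\in XN\fA^{1/d}S$. By \eqref{equiv} these conditions read
\[
\fA_\balf=\fA,\qquad H_\en(\balf)\leq X,\qquad\ell(\balf)+\vx\in[0,1]^q .
\]

Let $P$ be primitive with $H_\en(P)\leq X$. It has a coordinate vector
$\balf$ with $\fA_\balf\in\cR$, and the vectors with this property are
precisely the $\eta\balf$ with $\eta$ a unit. Since
$\ell(\eta\balf)=\ell(\balf)+\Log\eta$, the contribution of $P$ to the
right-hand side is
\[
\frac1{w_K}\sum_\eta\Vol\bigl([0,1]^q\cap(\ell(\balf)+\Log\eta+F)\bigr).
\]
The translates of $F$ that occur here cover $\IR^q$ exactly $w_K$ times, so
the contribution is $1$.
\end{proof}

\section{Estimates for the short vectors}\label{secshort}

The invariants $\delta_g(K/k)$ enter through the following lemma, which is
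uniform in $\vx$.

\begin{lemma}\label{short}
Let $\fC$ be an ideal, let $\vx\in\IR^q$, and put
$\phi=N\fC^{-1/d}\tau_\vx$. Let $\Gamma$ be the lattice $\phi\fC$ in $\IR^d$.
Then there are $\lambda\geq1$ and $g\in G(K/k)$ such that
\begin{itemize}
\item[(a)] $\|\phi\balf\|\geq\lambda$ for every primitive
$\balf\in\fC^{n+1}$,
\item[(b)] $\nu_\Gamma(\lambda)\ll\lambda^{mg}$,
\item[(c)] $\lambda^{-\mu_g}\ll\delta_g(K/k)^{-\mu_g}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\balf$ be any non-zero tuple of elements of $\fC$. The finite places
contribute at most $N\fC^{-1/d}$ to $H(\balf)$. As $x_0+\dots+x_q=0$, the
infinite places contribute at most $\|\tau_\vx\balf\|$. Thus
\begin{equation}\label{height}
1\leq H(\balf)\leq\|\phi\balf\| .
\end{equation}
In particular $\nu_\Gamma(1)=1$. If $K=k$, then $\delta_1(K/k)=1$ and we can
take $\lambda=g=1$.

Suppose $K\neq k$. List all non-zero elements $\theta_1,\theta_2,\dots$ of
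$\fC$ in order of non-decreasing $\|\phi\theta_j\|$. Let $l\geq2$ be the first
index for which $\theta_1/\theta_1,\dots,\theta_l/\theta_1$ generate $K$ over
$k$, and put
\[
\lambda=\|\phi\theta_l\|\geq1,\qquad
K_0=k(\theta_j/\theta_1;\ j<l)\subsetneq K,\qquad g=[K_0:k].
\]
Every $\alpha\in\fC$ with $\|\phi\alpha\|<\lambda$ lies in $\theta_1K_0$. This
proves (a). The real span of $\phi(\theta_1K_0)$ has dimension at most
$[K_0:\IQ]=mg$, so Lemma \ref{pack} with $t=1$ proves (b).

For (c) we discard redundant generators and write
$K_0=k(\omega_1/\theta_1,\dots,\omega_p/\theta_1)$, with $1\leq p\leq e$ and
each $\omega_i$ among $\theta_1,\dots,\theta_{l-1}$. For an integer $a$ let
\[
\omega=\omega_1+a\omega_2+\dots+a^{p-1}\omega_p\in\fC .
\]
Two distinct $k$-embeddings of $K_0$ agree at $\omega/\theta_1$ for at most
$p-1$ values of $a$. Hence some $a$ with $0\leq a\leq e^3$ gives
$K_0=k(\omega/\theta_1)$, and then $\|\phi\omega\|\ll\lambda$. Since
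$K=K_0(\theta_l/\theta_1)$, we obtain from \eqref{height}
\[
\delta_g(K/k)\leq H(1,\omega/\theta_1,\theta_l/\theta_1)
=H(\theta_1,\omega,\theta_l)\ll\lambda .
\]
This implies (c), because $0<\mu_g<D$.
\end{proof}

\section{Application of counting}\label{secapp}

\begin{proposition}\label{single}
Let $A_\en$ and $\Theta$ be as in Theorem \ref{main}. For every ideal $\fD$,
every $\vx\in\IR^q$ and every $T>0$ we have
\[
Z(\fD,\vx,T)=\frac{T^D\Vol S}{\Delta_\en(\fD)}
+O\bigl(A_\en\Theta\,T^{D-1}\min\{1,CT\}\bigr).
\]
\end{proposition}

\begin{proof}
Take $\phi,\Gamma,\lambda,g$ from Lemma \ref{short} with
$\fC=\fC_0^{-1}\fD$, and put
\[
\Lambda=\phi\Lambda_\en(\fD),\qquad S'=C^{fin}TS,\qquad\rho=3CT .
\]
By \eqref{incl} we have $\Lambda\subseteq\Gamma^{n+1}$ and
$\phi=C^{fin}N\fD^{-1/d}\tau_\vx$. So $Z(\fD,\vx,T)$ is the number of points
$\phi\balf\in\Lambda\cap S'$ with $\balf$ primitive, and the asserted main
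term equals $\Vol S'/\det\Lambda$. By Lemma \ref{boundary} the set
$S'\subseteq B_0(\rho)$ satisfies the hypothesis of Proposition \ref{count}
with some $A\ll A_0$. Parts (b) and (c) of Lemma \ref{short} give
\[
Y:=(\rho/\lambda)^{D-1}\nu_\Gamma(\lambda)^{n+1}
\ll\rho^{D-1}\lambda^{-\mu_g}\ll\Theta\,(CT)^{D-1}.
\]
As $A_\en=A_0C^{D-1}$ and $\lambda\geq1$, it is enough to bound the error by
$O(A_0Y\min\{1,\rho/\lambda\})$. Note that
$\nu_\Lambda(\lambda)\leq\nu_\Gamma(\lambda)^{n+1}$. There are two cases.

\medskip\noindent
(1) $\rho<\lambda$. Then $Z(\fD,\vx,T)=0$ by Lemma \ref{short}(a), while
$\Vol S'/\det\Lambda\ll Y\rho/\lambda$ by Lemma \ref{volbound}.

\medskip\noindent
(2) $\rho\geq\lambda$. Proposition \ref{count} gives
$|\Lambda\cap S'|=\Vol S'/\det\Lambda+O(A_0Y)$. It remains to see that only
$O(Y)$ vectors $\balf\in\fC^{n+1}$ with $\|\phi\balf\|\leq\rho$ fail to be
primitive. For such a vector either $\alpha_0=0$, or $\alpha_1\in\alpha_0K_1$
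for one of the at most $2^d$ proper subfields $K_1$ of $K$. In each of these
$O(1)$ situations one coordinate $\phi\alpha_j$ is confined to a proper
subspace of $\IR^d$ once the others are given. By Lemma \ref{pack} there are
$\ll(\rho/\lambda)^{d}\nu_\Gamma(\lambda)$ choices for each of the other $n$
coordinates, and then $\ll(\rho/\lambda)^{d-1}\nu_\Gamma(\lambda)$ choices for
this one. The product of these bounds is $Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We insert Proposition \ref{single}, with $\fD=\fA\fB$ and $T=XN\fB^{-1/d}$,
into Lemma \ref{average}. Neither the main term nor the error bound depends
on $\vx$, so the integration contributes the factor $\Vol F=R_K$.

The main terms form an absolutely convergent series. For fixed $\fB$ the
ideals $\fA\fB$ $(\fA\in\cR)$ represent each class once. Using Lemma
\ref{vol}, we find that the series equals
\[
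\frac{R_KX^D\Vol S}{w_K}\sum_\fB\frac{\mu_K(\fB)}{N\fB^{n+1}}
\sum_{\fA\in\cR}\frac1{\Delta_\en(\fA\fB)}
=\frac{R_K(n+1)^qV^{inf}}{w_K\zeta_K(n+1)}\cdot
\frac{2^{s(n+1)}h_KV^{fin}}{|\Delta_K|^{(n+1)/2}}\,X^D .
\]
This is $2^{-r(n+1)}\pi^{-s(n+1)}V_\en S_K(n)X^D$, as required.

The errors add up to
\[
\ll A_\en R_Kh_K\Theta X^{D-1}
\sum_\fB\frac{\min\{1,CXN\fB^{-1/d}\}}{N\fB^{n+1-1/d}} .
\]
If $(n,d)\neq(1,1)$, then $n+1-1/d\geq3/2$, and the last sum is at most
$\zeta_K(3/2)\leq\zeta_\IQ(3/2)^d\ll1$. If $(n,d)=(1,1)$, put
$X_1=\max\{1,CX\}$. The sum then runs over the positive integers and is at
most
\[
\sum_{b\leq X_1}\frac1b+X_1\sum_{b>X_1}\frac1{b^2}\ll\log(2X_1)=\fL .
\]
The theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{Bh} M. Bhargava, \emph{The density of discriminants of quartic rings
and fields}, Ann. of Math. \textbf{162} (2005), 1031--1063.

\bibitem{DSW} R. Dietmann, S. Shankar and M. Widmer, \emph{Quadratic integral
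points of bounded height}, arXiv:2612.29321.

\bibitem{Fe} A. Fehnker, \emph{Explicit counting of ideals in number fields
of arbitrary degree}, arXiv:2604.19681.

\bibitem{Gao} X. Gao, \emph{On Northcott's theorem}, Ph.D. thesis, University
of Colorado, 1995.

\bibitem{GV} N. Gargava and M. Viazovska, \emph{Mean value for random ideal
lattices}, arXiv:2411.14973.

\bibitem{La} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer,
1994.

\bibitem{Ma} T. Maruyama, \emph{Height zeta functions of projective bundles},
arXiv:1511.09266.

\bibitem{MV} D. Masser and J. D. Vaaler, \emph{Counting algebraic numbers
with large height II}, Trans. Amer. Math. Soc. \textbf{359} (2007), 427--445.

\bibitem{Ol} M. Olechnowicz, \emph{Heights and morphisms in number fields},
arXiv:2411.13522.

\bibitem{Scha} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc.
Math. France \textbf{107} (1979), 433--449.

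\bibitem{Schm} W. M. Schmidt, \emph{Northcott's theorem on heights II. The
quadratic case}, Acta Arith. \textbf{70} (1995), 343--375.

\bibitem{W2} M. Widmer, \emph{Counting points of fixed degree and bounded
height}, Acta Arith. \textbf{140} (2009), 145--168; arXiv:1204.1745.

\bibitem{W} M. Widmer, \emph{Counting primitive points of bounded height},
Trans. Amer. Math. Soc. \textbf{362} (2010), 4793--4829; arXiv:1204.0927.

\bibitem{W3} M. Widmer, \emph{Integral points of fixed degree and bounded
height}, Int. Math. Res. Not. (2016); arXiv:1309.1944.

\end{thebibliography}

\end{document}
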